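\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oG}{\overline{\Gamma}}
\allowdisplaybreaks[1]

\begin{document}

\title{Stable and Fair Secrecy Rates for the Gaussian Multiple Access Wiretap Channel:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the coalitional game that Chou and Yener associate with the Gaussian multiple access wiretap channel (GMAC-WT). Their main theorem states that, for the degraded channel, the unique fair secrecy rate allocation is achievable and lies in the core. A short proof is given for any number of transmitters and any jamming power. The allocation is recognized as a serial cost sharing rule, so that each rate is an integral of the marginal secrecy sum-rate. All the rate constraints then follow from one comparison of integrands, with no induction on the number of transmitters and no case analysis. The companion theorem for the non-degraded GMAC-WT with two transmitters is also reproved, by reducing it to the inequality $r+1/r\geq 2$. In both settings, stability follows from the fact that every point of the known achievable region with the full sum-rate is in the core.
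\end{abstract}

\section{Introduction}

We consider transmitters that share a Gaussian multiple access wiretap channel (GMAC-WT)~\cite{TY1,TY2} and care only about their own secrecy rates. Any group of them can threaten to jam the others, so a joint protocol is viable only if each group receives at least what it could secure against this threat. Chou and Yener~\cite{CY} model the situation as a coalitional game. For the degraded channel, their main result \cite[Theorem~5]{CY} is that the allocation singled out by three fairness axioms is achievable and in the core. They obtain the same conclusion for a class of non-degraded channels with two transmitters \cite[Theorem~7]{CY}.

The proof of the first result is an induction on the number of transmitters. Its inductive step tracks the effect of deleting a transmitter through five cases, and depends on the monotonicity of four auxiliary families of functions \cite[Appendices~C and~H]{CY}. The proof of the second expands polynomial inequalities in the five channel parameters \cite[Appendices~F and~G]{CY}.

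This paper makes three contributions. (i)~We prove the degraded result in its full generality, replacing the induction by one identity and one inequality, \eqref{eq:identity} and \eqref{eq:compare} below. (ii)~We show that the whole sum-rate face of the known achievable region is in the core, so that one stability argument serves both settings. (iii)~We prove the two-transmitter result by a change of variable that removes the polynomial expansions. We also prove that both allocations are the unique fair ones. The only results used without proof are the earlier coding theorems on which \cite{CY} also builds, stated in Section~\ref{sec:known}.

\subsection{Related work}
\emph{Related work on multiple access games}: The game and the axioms originate with La and Anantharam~\cite{LA}, who treat the Gaussian multiple access channel without an eavesdropper. See \cite{Madiman} for a survey of cores in information theory and \cite{SS} for other fairness criteria. With an eavesdropper, the only earlier proofs that we know of are those of Chou and Yener. Our stability argument keeps their idea of passing to the complementary coalition \cite[Appendix~A]{CY}, and applies it to a larger set of rates.

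\emph{Related work on cost sharing}: If powers are read as demands and the secrecy sum-rate as a cost, the allocation of \cite{LA} and its degraded wiretap version in \cite{CY} become the serial rule of Moulin and Shenker~\cite{MS}. This link is not made in \cite{CY}, and it is the source of our simplification. The integral form of the serial rule is due to Friedman and Moulin~\cite{FM}. That serial shares satisfy stand-alone bounds when the cost is concave is also known; see Moulin~\cite{Moulin} and T\'ej\'edo and Truchon~\cite{TT} for such bounds and for the monotonicity of a share in the demands of the other agents. We therefore claim no novelty for the integral, nor for Theorem~\ref{th:main}$(i)$ as a statement about cost sharing. We prove both directly, and compare a coalition with the grand coalition in one step instead of varying the demands one at a time. The non-degraded allocation is not given by the serial formula and needs its own argument.

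\subsection{Organization of the paper}
Section~\ref{sec:aux} recalls the channel model and the coding theorems. Section~\ref{sec:deg} proves the main theorem, and Section~\ref{sec:nondeg} treats the non-degraded channel. Section~\ref{sec:concl} concludes. The supporting proofs are in the appendices.

\subsection{Notation}
The set of transmitters is $\cL\triangleq\{1,\dots,L\}$. For $\cS\subseteq\cL$ and reals $(z_l)_{l\in\cL}$, we write $\cS^c\triangleq\cL\setminus\cS$ and $z_{\cS}\triangleq\sum_{l\in\cS}z_l$. Logarithms are natural, and $[x]^+\triangleq\max(x,0)$.

\section{Auxiliary problem: The GMAC-WT under jamming}\label{sec:aux}
Section~\ref{sec:model} describes the channel, and Section~\ref{sec:known} states the two coding theorems that we need.

\subsection{Model}\label{sec:model}
The receiver and the eavesdropper observe, respectively,
\begin{subequations}
\begin{align}
Y^n&\triangleq\textstyle\sum_{l\in\cL}X_l^n+S^n+N_Y^n,\\
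Z^n&\triangleq\textstyle\sum_{l\in\cL}\sqrt{h_l}\,X_l^n+N_Z^n.
\end{align}
\end{subequations}
The noises are white Gaussian with unit variance, and $\|X_l^n\|^2\leq n\Gamma_l$ with $\Gamma_l>0$. The jamming sequence $S^n$ is arbitrary subject to $\|S^n\|^2\leq n\Lambda$, where $\Lambda\geq0$. It is absent from $Z^n$ because the eavesdropper knows it. The channel is called \emph{degraded} if all the $h_l$ equal some $h\in[0,1)$.

Achievability is meant as in \cite[Definitions~1 and~2]{CY}. Encoders may be stochastic and may time-share over blocks. The error probability must vanish uniformly in the jamming sequences, and so must the information per channel use that the eavesdropper obtains on the messages. As in \cite{CY}, cooperative jamming is excluded.

\subsection{Review of known results}\label{sec:known}
For $\lambda,x\geq0$ and $\cS\subseteq\cL$, define $h_\lambda\triangleq(1+\lambda)^{-1}$, $\cS(\lambda)\triangleq\{l\in\cS:\Gamma_l>\lambda\}$, and
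\begin{equation}\label{eq:F}
F_\lambda(x)\triangleq\frac12\log\frac{1+h_\lambda x}{1+hx}.
\end{equation}
Let $\oG_l\triangleq\Gamma_l$ if $l\in\cL(\Lambda)$, and $\oG_l\triangleq0$ otherwise. With $a_l\triangleq h_\Lambda\oG_l$ and $b_l\triangleq h_l\oG_l$, define
\begin{align}
u(\cS)&\triangleq\frac12\log\frac{(1+a_{\cS})(1+b_{\cS^c})}{1+b_{\cL}},\label{eq:u}\\
\cR&\triangleq\{(R_l)_{l\in\cL}\in\mathbb{R}_+^L:R_{\cS}\leq u(\cS),\ \forall\cS\subseteq\cL\}.
\end{align}

\begin{thm}[\cite{CYjam,CYisit}]\label{th:region}
The region $\cR$ is achievable if the channel is degraded. It is also achievable if $L=2$ and $\min(\Gamma_1,\Gamma_2)>\Lambda$.
\end{thm}

\begin{thm}[\cite{CYjam}]\label{th:sum}
The largest achievable secrecy sum-rate of the degraded channel is $[F_\Lambda(\Gamma_{\cL(\Lambda)})]^+$.
\end{thm}

We record two elementary facts. First,
\begin{equation}\label{eq:deriv}
F_\lambda'(x)=\frac{h_\lambda-h}{2(1+h_\lambda x)(1+hx)}
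\end{equation}
is positive and decreasing in $x$ whenever $h<h_\lambda$. Second, $1+b_{\cL}\leq(1+b_{\cS})(1+b_{\cS^c})$ gives
\begin{equation}\label{eq:ulow}
u(\cS)\geq\frac12\log\frac{1+a_{\cS}}{1+b_{\cS}}.
\end{equation}

\section{Degraded GMAC-WT with any number of transmitters}\label{sec:deg}
We recall the game in Section~\ref{sec:game}, give a criterion for membership in its core in Section~\ref{sec:core}, and prove the main theorem in Section~\ref{sec:fair}. As in \cite{CY}, we assume $h\in[0,h_\Lambda)$. We write $F\triangleq F_\Lambda$.

\subsection{Game definition}\label{sec:game}
The value $v(\cS)$ is the largest secrecy sum-rate available to $\cS$ when the members of $\cS^c$ join the jammer and disclose their signals to the eavesdropper. Since amplitudes add, $\cS$ faces a jammer of power
\begin{equation}
\Lambda_{\cS^c}\triangleq\Big(\sqrt\Lambda+\textstyle\sum_{l\in\cS^c}\sqrt{\Gamma_l}\Big)^2,
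\end{equation}
and Theorem~\ref{th:sum}, applied to the transmitters in $\cS$, gives
\begin{equation}\label{eq:v}
v(\cS)=\big[F_{\Lambda_{\cS^c}}\big(\Gamma_{\cS(\Lambda_{\cS^c})}\big)\big]^+.
\end{equation}
In particular, $v(\cL)=F(\oG_{\cL})=u(\cL)$.

\begin{defn}
The core $\cC(v)$ consists of the tuples $(R_l)_{l\in\cL}$ with $R_{\cL}=v(\cL)$ and $R_{\cS}\geq v(\cS)$ for all $\cS\subsetneq\cL$.
\end{defn}

\subsection{Achievable rates in the core}\label{sec:core}
In our notation, the set considered in \cite[Theorem~4]{CY} is
\begin{align}
\cC^*(v)\triangleq\{(R_l)_{l\in\cL}\in\mathbb{R}_+^L:\ &R_{\cL}=v(\cL),\nonumber\\
&R_{\cS}\leq F(\oG_{\cS}),\ \forall\cS\subseteq\cL\}.
\end{align}
By \eqref{eq:ulow}, $\cC^*(v)\subseteq\cR$. The next theorem thus implies that $\cC^*(v)\subseteq\cC(v)$.

\begin{thm}\label{th:core}
Every tuple in $\cR$ with $R_{\cL}=v(\cL)$ belongs to $\cC(v)$.
\end{thm}
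\begin{proof}
See Appendix~\ref{app:core}.
\end{proof}

\subsection{Stable and fair allocation}\label{sec:fair}
Fix $h$ and $\Lambda$. An allocation assigns a rate-tuple to each vector of power constraints.

\begin{defn}[\cite{LA,CY}]\label{def:fair}
An allocation is fair if it has the following properties.
\begin{enumerate}[(i)]
\item \textbf{Efficiency}: The rates add up to $v(\cL)$.
\item \textbf{Symmetry}: Permuting the transmitters permutes their rates in the same way.
\item \textbf{Envy-freeness}: If $\Gamma_i>\Gamma_j$ and $\Gamma_i$ is lowered to $\Gamma_j$, then the new rate of $i$ equals the old rate of $j$.
\end{enumerate}
\end{defn}

Label the transmitters so that $\Gamma_1\geq\dots\geq\Gamma_L$, and hence $\oG_1\geq\dots\geq\oG_L$. The allocation $(R_l^*)_{l\in\cL}$ of \cite[Proposition~1]{CY} is the unique solution of the triangular system
\begin{equation}\label{eq:rec}
lR_l^*+\sum_{j>l}R_j^*=F\Big(l\oG_l+\sum_{j>l}\oG_j\Big),\quad l\in\cL.
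\end{equation}

\begin{prop}\label{prop:fair}
There is exactly one fair allocation, and it is given by \eqref{eq:rec}.
\end{prop}
\begin{proof}
See Appendix~\ref{app:fair}.
\end{proof}

We now prove the main theorem, which is \cite[Theorem~5]{CY}. The proof starts from \eqref{eq:rec} and does not use Proposition~\ref{prop:fair}.

\begin{thm}\label{th:main}
$(i)$ For all $\cS\subseteq\cL$, we have $0\leq R^*_{\cS}\leq F(\oG_{\cS})$. In particular, for all $\cS\subseteq\cL(\Lambda)$,
\begin{equation}
0\leq R_{\cS}^*\leq\frac12\log\frac{1+h_\Lambda\Gamma_{\cS}}{1+h\Gamma_{\cS}}.
\end{equation}
$(ii)$ The tuple $(R_l^*)_{l\in\cL}$ lies in $\cC^*(v)$ and is achievable.\\
$(iii)$ The tuple $(R_l^*)_{l\in\cL}$ lies in the core $\cC(v)$.
\end{thm}

\begin{proof}
For $\cS\subseteq\cL$ and $t\geq0$, define
\begin{equation}\label{eq:phi}
p_{\cS}(t)\triangleq\sum_{j\in\cS}\min(\oG_j,t),\quad
\phi_{\cS}(t)\triangleq\int_0^tF'(p_{\cS}(s))\,ds.
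\end{equation}
Thus $p_{\cS}(t)$ is the power of $\cS$ when each member is capped at $t$. We have
\begin{equation}\label{eq:identity}
\sum_{j\in\cS}\phi_{\cS}\big(\min(\oG_j,t)\big)=F\big(p_{\cS}(t)\big).
\end{equation}
Indeed, both sides are continuous, vanish at $t=0$, and have derivative $|\{j\in\cS:\oG_j>t\}|\,F'(p_{\cS}(t))$ except at the finitely many points $\oG_j$.

For $\cS=\cL$ and $t=\oG_l$, \eqref{eq:identity} is the $l$-th equation of \eqref{eq:rec} with $\phi_{\cL}(\oG_j)$ in place of $R_j^*$. Hence
\begin{equation}\label{eq:int}
R_j^*=\phi_{\cL}(\oG_j),\quad j\in\cL.
\end{equation}
Since $p_{\cL}\geq p_{\cS}$ and $F'$ is positive and decreasing by \eqref{eq:deriv}, we have $0\leq\phi_{\cL}\leq\phi_{\cS}$. Therefore
\begin{equation}\label{eq:compare}
0\leq R_{\cS}^*=\sum_{j\in\cS}\phi_{\cL}(\oG_j)\leq\sum_{j\in\cS}\phi_{\cS}(\oG_j)=F(\oG_{\cS}),
\end{equation}
where the last equality is \eqref{eq:identity} at $t=\oG_1$. This proves $(i)$.

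For $\cS=\cL$, the upper bound in \eqref{eq:compare} is an equality, so $(R_l^*)_{l\in\cL}\in\cC^*(v)\subseteq\cR$. Now $(ii)$ follows from Theorem~\ref{th:region}, and $(iii)$ from Theorem~\ref{th:core}.
\end{proof}

\begin{rem}
Two more facts from \cite{CY} can be read off \eqref{eq:int}. Let $i,j\in\cL(\Lambda)$ be distinct. Deleting $j$ strictly lowers $p_{\cL}(t)$ for $t>0$, so it strictly raises the rate of $i$. This is \cite[Lemma~3]{CY}, the key step of the original induction. Also, $\phi_{\cL}$ is increasing and concave with $\phi_{\cL}(0)=0$, so $\Gamma_i\geq\Gamma_j$ implies $1\leq R_i^*/R_j^*\leq\Gamma_i/\Gamma_j$. These are the ratio bounds in \cite[Proposition~2]{CY}.
\end{rem}

\section{Non-degraded GMAC-WT with two transmitters}\label{sec:nondeg}
We recall the game in Section~\ref{sec:game2} and treat its fair allocation in Section~\ref{sec:fair2}. The hypotheses are those of \cite[Theorem~7]{CY}, namely $L=2$, $h_1,h_2\in[0,h_\Lambda)$, and $\min(\Gamma_1,\Gamma_2)>\Lambda$. Here $h_1$ and $h_2$ denote the channel gains.

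\subsection{Game definition}\label{sec:game2}
A channel with a single transmitter $l$ is degraded, so $v(\{l\})$ is given by \eqref{eq:v} with $h=h_l$. The value of the grand coalition is defined in \cite{CY} as
\begin{equation}\label{eq:v2}
v(\cL)\triangleq\frac12\log\frac{1+h_\Lambda(\Gamma_1+\Gamma_2)}{1+h_1\Gamma_1+h_2\Gamma_2},
\end{equation}
which again equals $u(\cL)$. Theorem~\ref{th:core} holds for this game too, as Appendix~\ref{app:core} covers both games.

\subsection{Stable and fair allocation}\label{sec:fair2}
A transmitter is now described by its power and its gain, which are permuted together in the symmetry axiom.

\begin{defn}[\cite{CY}]\label{def:fair2}
An allocation is fair if it is efficient, symmetric, and envy-free in the following sense. Let $\{i,j\}=\{1,2\}$ and $P\in(0,\Gamma_i]$. Suppose that lowering $\Gamma_i$ to $P$ yields the same $v(\cL)$ as replacing $(\Gamma_i,h_i)$ by $(\Gamma_j,h_j)$. Then the rate of $i$ after lowering equals the rate of $j$ before.
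\end{defn}

In this definition, as in \cite{CY}, $v(\cL)$ is computed from \eqref{eq:v2} for all positive powers. Define
\begin{equation}
\rho_l(P)\triangleq\frac{1+2h_\Lambda P}{1+2h_lP},\quad l\in\{1,2\},
\end{equation}
and label the transmitters so that $\rho_1(\Gamma_1)\geq\rho_2(\Gamma_2)$.

\begin{prop}\label{prop:fair2}
The condition $\rho_1(\Gamma_1)\geq\rho_2(\Gamma_2)$ holds if and only if a power $P$ as in Definition~\ref{def:fair2} exists for $i=1$. There is exactly one fair allocation, and under this condition it is
\begin{equation}\label{eq:alloc2}
R_2^*=\tfrac14\log\rho_2(\Gamma_2),\qquad R_1^*=v(\cL)-R_2^*.
\end{equation}
\end{prop}
\begin{proof}
See Appendix~\ref{app:fair2}.
\end{proof}

The labeling and the allocation thus agree with \cite[Proposition~5]{CY}, and the next statement is \cite[Theorem~7]{CY}.

\begin{thm}\label{th:two}
The pair \eqref{eq:alloc2} $(i)$ lies in $\cR$, hence is achievable, and $(ii)$ lies in the core.
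\end{thm}
\begin{proof}
See Appendix~\ref{app:two}.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}
We gave short proofs that the fair allocations of \cite{CY} are achievable and stable. In the degraded case, the allocation arises from raising all the powers at the same speed, each up to its limit $\oG_l$, and crediting each transmitter with the sum-rate that it adds. A group earns less in this process when the others are present, because the marginal sum-rate decreases with the total power. The bound \eqref{eq:compare} uses nothing else, and holds for any continuously differentiable, non-decreasing, concave $F$ with $F(0)=0$.

We have not addressed the non-degraded channel with three or more transmitters, whose value function is left open in \cite{CY}.

\appendices

\section{Proof of Theorem \ref{th:core}}\label{app:core}
Let $\cS\subsetneq\cL$. Rates are non-negative, so we may assume $v(\cS)>0$. In both games the members of $\cS$ share one gain $h$, which we use in \eqref{eq:F}, and $v(\cS)>0$ forces $h<h_{\Lambda_{\cS^c}}$. We have
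\begin{subequations}
\begin{align}
R_{\cS}&\geq u(\cL)-u(\cS^c)\label{eq:c1}\\
&=\frac12\log\frac{1+a_{\cS}/(1+a_{\cS^c})}{1+b_{\cS}}\label{eq:c2}\\
&=F_{\Lambda+\oG_{\cS^c}}(\oG_{\cS})\label{eq:c3}\\
&\geq F_{\Lambda_{\cS^c}}(\oG_{\cS})\label{eq:c4}\\
&\geq v(\cS),\label{eq:c5}
\end{align}
\end{subequations}
where \eqref{eq:c1} holds because $R_{\cL}=u(\cL)$ and $R_{\cS^c}\leq u(\cS^c)$, \eqref{eq:c2} holds by \eqref{eq:u}, \eqref{eq:c3} holds because $a_l=\oG_l/(1+\Lambda)$, \eqref{eq:c4} holds because $\Lambda+\oG_{\cS^c}\leq\Lambda_{\cS^c}$, and \eqref{eq:c5} holds because $F_{\Lambda_{\cS^c}}$ is increasing and $\cS(\Lambda_{\cS^c})\subseteq\cS(\Lambda)$.

\section{Proof of Proposition \ref{prop:fair}}\label{app:fair}
\emph{Existence}: Efficiency is \eqref{eq:rec} for $l=1$. Symmetry holds because \eqref{eq:phi} and \eqref{eq:int} do not refer to the labeling. Lowering $\Gamma_i$ to $\Gamma_j$ leaves $p_{\cL}$, and hence $\phi_{\cL}$, unchanged on $[0,\oG_j]$. The new rate of $i$ is therefore $\phi_{\cL}(\oG_j)=R_j^*$.

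\emph{Uniqueness}: We use the standard argument for the serial rule; cf.~\cite{MS,LA}. Consider any fair allocation, with rates $(R_l)_{l\in\cL}$. By symmetry, equal powers receive equal rates. Envy-freeness then says that the rate of $j$ does not change when a larger power is lowered to $\Gamma_j$. Repeating this, the rate of $j$ depends only on $(\min(\Gamma_k,\Gamma_j))_{k\in\cL}$. Now lower $\Gamma_1,\dots,\Gamma_{l-1}$ to $\Gamma_l$. Transmitters $l,\dots,L$ keep their rates, and by symmetry each of the others receives $R_l$. Efficiency for the lowered powers shows that $(R_j)_{j\in\cL}$ satisfies the $l$-th equation of \eqref{eq:rec}.

\section{Proof of Proposition \ref{prop:fair2}}\label{app:fair2}
With $w_l\triangleq1+2h_l\Gamma_l>0$, \eqref{eq:v2} reads
\begin{equation}\label{eq:mean}
e^{2v(\cL)}=\frac{w_1\rho_1(\Gamma_1)+w_2\rho_2(\Gamma_2)}{w_1+w_2}.
\end{equation}
The condition on $P$ in Definition~\ref{def:fair2} thus says that an average of $\rho_i(P)$ and $\rho_j(\Gamma_j)$ with positive weights equals $\rho_j(\Gamma_j)$, i.e., that $\rho_i(P)=\rho_j(\Gamma_j)$. The function $\rho_i$ is continuous and increasing, and $\rho_i(0)=1<\rho_j(\Gamma_j)$. Such a $P\in(0,\Gamma_i]$ therefore exists if and only if $\rho_i(\Gamma_i)\geq\rho_j(\Gamma_j)$.

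Call a game tied if $\rho_1(\Gamma_1)=\rho_2(\Gamma_2)$. By \eqref{eq:mean}, in a tied game \eqref{eq:alloc2} gives both transmitters the same rate, so the allocation is well defined, efficient, and symmetric. If $P$ exists, then $j$ receives $\frac14\log\rho_j(\Gamma_j)$, and so does $i$ in the lowered game, which is tied. This is envy-freeness.

Conversely, consider any fair allocation. In a tied game, envy-freeness with $P=\Gamma_1$ forces equal rates, so both are $\frac14\log\rho_2(\Gamma_2)$ by efficiency and \eqref{eq:mean}. In general, lowering $\Gamma_1$ to $P$ produces a tied game, and envy-freeness gives $R_2=\frac14\log\rho_2(\Gamma_2)$. Efficiency determines $R_1$.

\section{Proof of Theorem \ref{th:two}}\label{app:two}
Let $r\triangleq\sqrt{\rho_2(\Gamma_2)}>1$, so that $R_2^*=\frac12\log r>0$. By \eqref{eq:mean}, $v(\cL)\geq\log r$, so $R_1^*\geq R_2^*$. Since $R_1^*+R_2^*=u(\cL)$, only the two individual constraints of $\cR$ remain. The definition of $r$ can be written as
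\begin{equation}\label{eq:a2}
a_2=\frac{r^2-1}{2}+r^2b_2.
\end{equation}

For Transmitter 2, \eqref{eq:a2} gives
\begin{equation}
1+a_2=\frac{r^2+1}{2}+r^2b_2\geq r(1+b_2),
\end{equation}
so $R_2^*\leq u(\{2\})$ by \eqref{eq:ulow}.

For Transmitter 1, we have
\begin{subequations}
\begin{align}
1+\frac{a_2}{1+a_1}&\leq1+\frac{a_2}{r}\label{eq:t1}\\
&=1+\frac{r-r^{-1}}{2}+rb_2\label{eq:t2}\\
&\leq r(1+b_2),\label{eq:t3}
\end{align}
\end{subequations}
where \eqref{eq:t1} holds because $r^2\leq\rho_1(\Gamma_1)\leq1+2a_1\leq(1+a_1)^2$, \eqref{eq:t2} holds by \eqref{eq:a2}, and \eqref{eq:t3} holds because $r+r^{-1}\geq2$. Hence, by \eqref{eq:u},
\begin{equation}
u(\cL)-u(\{1\})=\frac12\log\frac{1+a_2/(1+a_1)}{1+b_2}\leq R_2^*,
\end{equation}
which is $R_1^*\leq u(\{1\})$. Thus $(R_1^*,R_2^*)\in\cR$. Theorem~\ref{th:region} gives $(i)$, and Theorem~\ref{th:core} gives $(ii)$.

\begin{thebibliography}{99}

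\bibitem{TY1}
E.~Tekin and A.~Yener, ``The Gaussian multiple access wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~12, pp.~5747--5755, 2008.

\bibitem{TY2}
E.~Tekin and A.~Yener, ``The general Gaussian multiple-access and two-way wiretap channels: Achievable rates and cooperative jamming,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~6, pp.~2735--2751, 2008.

\bibitem{CY}
R.~A. Chou and A.~Yener, ``The Gaussian multiple access wiretap channel with selfish transmitters: A coalitional game theory perspective,'' arXiv:2406.04521, 2024.

\bibitem{LA}
R.~J. La and V.~Anantharam, ``A game-theoretic look at the Gaussian multiaccess channel,'' Univ. of California, Berkeley, Tech. Rep. UCB/ERL M03/17, 2003; also in \emph{DIMACS Ser. Discrete Math. Theoret. Comput. Sci.}, vol.~66, 2004.

\bibitem{Madiman}
M.~Madiman, ``Cores of cooperative games in information theory,'' \emph{EURASIP J. Wireless Commun. Netw.}, 2008, arXiv:0901.0062.

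\bibitem{SS}
K.~W. Shum and C.~W. Sung, ``On the fairness of rate allocation in Gaussian multiple access channel and broadcast channel,'' arXiv:cs/0611015, 2006.

\bibitem{MS}
H.~Moulin and S.~Shenker, ``Serial cost sharing,'' \emph{Econometrica}, vol.~60, no.~5, pp.~1009--1037, 1992.

\bibitem{FM}
E.~Friedman and H.~Moulin, ``Three methods to share joint costs or surplus,'' \emph{J. Econ. Theory}, vol.~87, pp.~275--312, 1999.

\bibitem{Moulin}
H.~Moulin, ``Cost sharing under increasing returns: A comparison of simple mechanisms,'' \emph{Games Econ. Behav.}, vol.~13, pp.~225--251, 1996.

\bibitem{TT}
C.~T\'ej\'edo and M.~Truchon, ``Monotonicity and bounds for cost shares under the path serial rule,'' CIRANO Scientific Series 2002s-43, 2002.

\bibitem{CYjam}
R.~A. Chou and A.~Yener, ``Gaussian multiuser wiretap channels in the presence of a jammer-aided eavesdropper,'' \emph{Entropy}, vol.~24, no.~11, Art.~1595, 2022.

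\bibitem{CYisit}
R.~A. Chou and A.~Yener, ``The Gaussian multiple access wiretap channel when the eavesdropper can arbitrarily jam,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2017.

\end{thebibliography}

\end{document}
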